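\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\mathrm{Ann}}

\title{Exceptional planes for critical 2D percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the space-time picture of critical dynamical percolation on the triangular lattice, the planes through the origin that carry one, two and three infinite black clusters are shown to form sets of Hausdorff dimension $163/84$, $9/7$ and $1/3$. No plane carries four. The corresponding dimensions are also found for polynomial surfaces of any degree and codimension.
\end{abstract}

\section{Introduction}

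Colour the sites of the triangular lattice $\T\subset\R^2$ black or white by independent fair coins, and resample each colour at rate one. Write $\sigma_x(t)$ for the colour of $x$ at time $t\in\R$. This is critical dynamical percolation \cite{HPS}, which we regard as a colouring of $\T\times\R\subset\R^3$. For $a\in\R^2$, the plane $t=\langle a,x\rangle$ cuts out the configuration $x\mapsto\sigma_x(\langle a,x\rangle)$. For a fixed $a$ this is critical site percolation, so a.s.\ all its clusters are finite. Our main result describes the exceptions.

\begin{theorem}\label{t.planes}
Almost surely, the set of $a\in\R^2$ for which the plane $t=\langle a,x\rangle$ carries exactly $k$ infinite black clusters has Hausdorff dimension
\[
\frac{163}{84}\quad(k=1),\qquad \frac97\quad(k=2),\qquad \frac13\quad(k=3),
\]
and no such plane carries more than three.
\end{theorem}

Exceptional planes were discovered by Benjamini and Schramm \cite{BS}. They showed that if continuum percolation in $\R^4$ is tuned so that a fixed plane is critical, then some planes through the origin percolate. Their theorem raises two problems: how large is the set of exceptional planes, and how many infinite clusters can one plane carry? To our knowledge, exact answers have been published only for a family of parallel planes, that is, for the exceptional times of dynamical percolation. Schramm and Steif \cite{SSt} proved that there are times with an infinite black cluster, but none with two. Garban, Pete and Schramm \cite{GPS1} showed that these times have dimension $31/36$, and Tassion and Vanneuville \cite{TV} showed that the times at which both colours percolate have dimension $2/3$. We solve both problems for tilted planes in the lattice model. We make no claim about the continuum model of \cite{BS}.

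Theorem~\ref{t.planes} is a special case of a result about polynomial surfaces in $\R^{2+m}$. Let $\eta_{x,i}$, for $x\in\T$ and $1\le i\le m$, be independent stationary right-continuous Markov chains on $\{-1,1\}$, indexed by $\R$ and jumping at rate $1/2$. Set
\[
\sigma_x(u):=\prod_{i=1}^m\eta_{x,i}(u_i),\qquad u\in\R^m,
\]
where $+1$ stands for black. For $m=1$ this is the model above.

Fix a finite nonempty set $\mathcal D$ of nonnegative integers, and consider the polynomial maps $\R^2\to\R^m$ all of whose terms have degree in $\mathcal D$. Write such a map as $f_\theta=(f_{\theta,1},\dots,f_{\theta,m})$, where $\theta\in\R^N$ is the vector of its coefficients, listed by increasing degree. The graph of $f_\theta$ carries the configuration
\[
\omega^\theta_x:=\sigma_x\bigl(f_\theta(x)\bigr),\qquad x\in\T.
\]
If $\theta_p$ multiplies a monomial of degree $d$, give it the weight $\gamma_p:=d+3/4$. Then $\gamma_1\le\dots\le\gamma_N$, and the total weight is
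\[
\Gamma:=m\sum_{d\in\mathcal D}(d+1)\bigl(d+\tfrac34\bigr).
\]
Let $\varphi:[0,N]\to[0,\Gamma]$ be the continuous function with $\varphi(0)=0$ and slope $\gamma_p$ on $[p-1,p]$.

Let $E_1$ be the set of $\theta$ for which $\omega^\theta$ has an infinite black cluster, and $E_2$ the set for which it has an infinite cluster of each colour. For $k\ge2$, let $E_{2k}$ be the set for which it has at least $k$ infinite black clusters. Throughout, $j$ is $1$ or a positive even integer, and
\[
\alpha_1:=\frac5{48},\qquad \alpha_j:=\frac{j^2-1}{12}\quad(j\ge2).
\]

\begin{theorem}\label{t.dim}
If $\alpha_j>\Gamma$, then $E_j$ is a.s.\ empty. If $\alpha_j<\Gamma$, then a.s.
\[
\dim E_j=\varphi^{-1}(\Gamma-\alpha_j).
\]
\end{theorem}

For $m=1$ and $\mathcal D=\{0\}$, this gives the dimensions $31/36$ and $2/3$ quoted above. For planes through the origin of $\R^{2+m}$ we have $\mathcal D=\{1\}$ and $\Gamma=7m/2$, and the formula reads
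\begin{equation}\label{e.lin}
\dim E_j=2m-\tfrac47\,\alpha_j .
\end{equation}
The theorem does not decide the case $\alpha_j=\Gamma$, but for these planes that case is excluded by parity. Hence the largest number of infinite black clusters on such a plane is a.s.\ exactly $\lfloor\frac12\sqrt{42m+1}\rfloor$. In $\R^3$, allowing all non-vertical affine planes ($\Gamma=17/4$) raises each dimension in Theorem~\ref{t.planes} by one, and the maximum is still three. For graphs of degree at most two ($\Gamma=25/2$) the maximum is six.

The weights have a simple origin. Connections at scale $R$ are disturbed when a fraction $R^{-3/4}$ of the sites is resampled, and this happens when a coefficient of degree $d$ moves by $R^{-d-3/4}$. The natural way to measure a change of parameter is therefore
\[
\rho(\theta):=\max_p|\theta_p|^{1/\gamma_p}.
\]
Call $\{\theta:\rho(\theta-\theta^0)\le\delta\}$ a \emph{$\delta$-box}. For $X\subset\R^N$, let $\dim_\rho X$ be the infimum of the $b>0$ such that $X$ can be covered by $\delta_n$-boxes with $\sum_n\delta_n^b$ arbitrarily small. Our last theorem treats an arbitrary compact family of surfaces.

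\begin{theorem}\label{t.hit}
Let $X\subset\R^N$ be compact. If $\dim_\rho X<\alpha_j$, then a.s.\ $E_j\cap X=\emptyset$. If $\dim_\rho X>\alpha_j$, then $E_j\cap X\ne\emptyset$ with positive probability.
\end{theorem}

For example, the planes $t=ax_1$, $a\in[0,1]$, form a set with $\dim_\rho=7/4$. Thus rotating a plane about a fixed line can produce two infinite black clusters, although translating it cannot.

The proofs use the first and second moment framework of \cite{SSt} and the sharp noise sensitivity theorem of \cite{TV}. That theorem requires every site to be resampled with the same probability. Two tilted planes, however, may meet along a line, and then the noise between them vanishes on a set that crosses every scale. The main step is Lemma~\ref{l.thin}, which shows that removing the noise from a thin set costs only a constant factor. The principle that a line has little influence because $\alpha_4>1$ comes from Schramm and Smirnov \cite{SSm} and Garban's appendix there. Noise confined to a prescribed set of sites was studied in \cite{GPS1}. The function $\varphi$ is a form of Falconer's singular value function \cite{F}.

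We take for granted the basic theory of arm events in the plane, for which \cite{N} is a convenient reference. The estimates that we need are stated in the next section.

\section{Arm events}

Let $\|x\|$ be the graph distance from $0$ to $x$ in $\T$, and let $B(z,w):=\{x:\|x-z\|\le w\}$. For integers $j\le r\le R$, set
\[
\Ann(z;r,R):=\{x\in\T:r\le\|x-z\|\le R\}.
\]
A \emph{crossing cluster} is a monochromatic cluster of the configuration restricted to this annulus that meets both boundary rings. Let $A_1(z;r,R)$ be the event that there is a black crossing cluster, and $A_2(z;r,R)$ the event that there is one of each colour. For $k\ge2$, let $A_{2k}(z;r,R)$ be the event that there are at least $k$ black ones. This last event is equivalent to the existence of $2k$ arms of alternating colours, so it is unchanged when the colours are exchanged. Each event $A_j$ implies the same event in any concentric subannulus.

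We omit $z$ when $z=0$, and write $\pi_j(r,R):=\Prob[A_j(r,R)]$. Constants $c,C$ may depend on $j$, $m$, $\mathcal D$ and on any exponent $\eps$ under discussion, and may change from line to line.

For every $\eps>0$ and all $j\le r\le R$,
\begin{equation}\label{e.exp}
c\,(r/R)^{\alpha_j+\eps}\le\pi_j(r,R)\le C\,(r/R)^{\alpha_j-\eps}.
\end{equation}
The exponent is due to Lawler, Schramm and Werner \cite{LSW} for $j=1$, and to Smirnov and Werner \cite{SW} for $j\ge2$. The form \eqref{e.exp}, uniform in both radii, combines their results with quasi-multiplicativity \cite{K,N}, which we also use directly:
\begin{equation}\label{e.qm}
\pi_j(r,r')\,\pi_j(r'',R)\le C\,\pi_j(r,R),\qquad j\le r\le r'\le r''\le R,\quad r''\le5r'.
\end{equation}

Given $t=(t_x)\in[0,1]^\T$, let $\omega$ be a critical configuration, and obtain $\omega'$ by resampling each site $x$ independently with probability $t_x$. For an event $A$ depending on finitely many sites, set $Q_t(A):=\Prob[\omega\in A,\ \omega'\in A]$. The Fourier--Walsh expansion gives
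\[
Q_t(A)=\sum_S\widehat{1_A}(S)^2\prod_{x\in S}(1-t_x),
\]
so $Q_t(A)$ is non-increasing in each $t_x$. We write $Q_\tau$ when every $t_x$ equals $\tau\in(0,1]$. Tassion and Vanneuville \cite[Theorem 1.4]{TV} proved that
\begin{equation}\label{e.TV}
Q_\tau\bigl(A_j(r,R)\bigr)\le C\,\pi_j(r,R)^2,\qquad R\ge r\ge\max\{j,\ell(\tau)\}.
\end{equation}
Here $C$ does not depend on $\tau$, and $\ell(\tau)$ is the least $n$ for which $n^2$ times the four-arm probability up to distance $n$ is at least $1/\tau$. By \eqref{e.exp}, for every $\eps>0$,
\begin{equation}\label{e.ell}
\ell(\tau)\le C\,\tau^{-\frac43(1+\eps)}.
\end{equation}
The annuli in \cite{TV} are square. Each of ours contains a square annulus with comparable radii, unless $R/r$ is bounded, so by \eqref{e.exp} and \eqref{e.qm} the change of shape affects only the constant.

We will twice use the following standard observation.

\begin{lemma}\label{l.piv}
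Let $3\le w<s$ be integers, and suppose that $B(z,s)\subset\{x:r<\|x\|<R\}$. If $\omega$ and $\omega'$ agree outside $B(z,w)$ and exactly one of them is in $A_j(r,R)$, then both are in $A_4(z;w+1,s)$.
\end{lemma}

\begin{proof}
The two configurations agree on $D:=\Ann(z;w+1,s)$. Suppose that they are not in $A_4(z;w+1,s)$. Then $D$ has at most one crossing cluster of each colour.

Take a monochromatic path of $\omega$ in $\Ann(r,R)$ whose ends lie on the boundary rings. If it visits $B(z,w)$, then the site just before its first visit and the site just after its last visit both lie in crossing clusters of $D$. These clusters coincide, so the path can be rerouted to avoid $B(z,w)$. The new path is monochromatic in $\omega'$ as well. The same holds with $\omega$ and $\omega'$ exchanged. Thus the two configurations connect the same pairs of boundary sites, and have the same number of crossing clusters of each colour. This contradicts the hypothesis.
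\end{proof}

\section{The correlation between two surfaces}

We first extend \eqref{e.TV} to noise that may vanish on a thin set. The exponent $9/8$ below could be replaced by any number between $1$ and $\alpha_4=5/4$.

\begin{lemma}\label{l.thin}
There are constants $\delta_0>0$ and $C$ with the following property. Let $\tau\in(0,1]$ and $r_*\ge\max\{j,\ell(\tau)\}$. Let $U$ be a union of balls $B(z_i,w_i)$, with $z_i\neq 0$ and integers $w_i\ge3$, such that
\begin{equation}\label{e.thin}
\sum_i\bigl(w_i/\|z_i\|\bigr)^{9/8}\le\delta_0 .
\end{equation}
If $t_x\ge\tau$ for every $x\notin U$ with $\|x\|\ge r_*$, then
\[
Q_t\bigl(A_j(r,R)\bigr)\le C\,\pi_j(r,R)^2,\qquad R\ge r\ge r_*.
\]
\end{lemma}

\begin{proof}
We turn on the noise in one ball at a time. Each error is split into an inner, a local and an outer part, as in \cite{K,TV}.

Take $\delta_0$ small enough that \eqref{e.thin} forces $w_i\le\|z_i\|/100$. By monotonicity we may assume that $t_x=0$ on $U$ and $t_x=\tau$ off $U$. Write $q(r,R):=Q_t(A_j(r,R))$. By \eqref{e.exp}, \eqref{e.qm} and \eqref{e.TV}, there is a constant $C_1$ such that, for $R\ge r\ge r_*$,
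\begin{align}
1&\le C_1\,\pi_j(r,R)^2&&\text{if }R<9r,\label{e.base}\\
Q_\tau\bigl(A_j(3r,\lfloor R/3\rfloor)\bigr)&\le C_1\,\pi_j(r,R)^2&&\text{if }R\ge9r.\label{e.end}
\end{align}
We prove $q(r,R)\le2C_1\pi_j(r,R)^2$ by induction on $R-r$. In view of \eqref{e.base}, we may assume $R\ge9r$.

Only finitely many of the balls satisfy $2r\le\|z_i\|\le R/2$. Number them $1,\dots,n$. Let $\omega,\tilde\omega$ be independent critical configurations, and mark each site independently with probability $\tau$. For $0\le i\le n$, let $\omega^i$ equal $\tilde\omega$ at the marked sites that lie outside $U$ or in one of the first $i$ balls, and equal $\omega$ elsewhere. Each $\omega^i$ is a critical configuration. The noise between $\omega$ and $\omega^i$ is at least $t$, with equality for $i=0$. With $A:=A_j(r,R)$, we have
\begin{equation}\label{e.tele}
q(r,R)\le\Prob[\omega,\omega^n\in A]+\sum_{i=1}^n\Prob\bigl[\omega,\omega^{i-1}\in A,\ \omega^i\notin A\bigr].
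\end{equation}
Every ball that meets $\Ann(3r,\lfloor R/3\rfloor)$ is among the $n$ selected ones. Hence the noise between $\omega$ and $\omega^n$ equals $\tau$ throughout that annulus, and \eqref{e.end} bounds the first term by $C_1\pi_j(r,R)^2$.

Now consider the $i$th event in the sum, and put $s:=\|z_i\|$. On this event:
\begin{itemize}
\item both $\omega$ and $\omega^{i-1}$ are in $A_j(r,\lfloor s/2\rfloor)$;
\item both $\omega$ and $\omega^{i-1}$ are in $A_j(2s,R)$;
\item $\omega^{i-1}\in A_4(z_i;w_i+1,\lfloor s/4\rfloor)$, by Lemma~\ref{l.piv}.
\end{itemize}
These three conditions concern disjoint sets of sites, so they are independent. By monotonicity of $Q$, the $i$th term is at most
\[
q(r,\lfloor s/2\rfloor)\;q(2s,R)\;\pi_4(w_i+1,\lfloor s/4\rfloor).
\]
Apply the induction hypothesis and \eqref{e.qm} to the first two factors, and \eqref{e.exp} to the third. The product is then at most $C_2C_1^2\,(w_i/s)^{9/8}\,\pi_j(r,R)^2$, where $C_2$ depends only on $j$. Thus \eqref{e.tele} gives
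\[
q(r,R)\le\bigl(C_1+C_2C_1^2\,\delta_0\bigr)\,\pi_j(r,R)^2 ,
\]
and the induction closes if $\delta_0\le1/(C_1C_2)$.
\end{proof}

The set on which two polynomial surfaces are close is thin in the sense of \eqref{e.thin}. This leads to the estimate behind all our lower bounds.

\begin{lemma}\label{l.two}
For every $\eps>0$ there is a constant $C$ such that, if $0<\rho(\theta-\theta')\le1$ and $R\ge j$, then
\[
\Prob\bigl[\omega^\theta,\omega^{\theta'}\in A_j(j,R)\bigr]\le C\,\rho(\theta-\theta')^{-\alpha_j-\eps}\,\pi_j(j,R)^2 .
\]
\end{lemma}

\begin{proof}
The pairs $(\omega^\theta_x,\omega^{\theta'}_x)$ are independent for different $x$, and the two signs are symmetric with correlation $\exp(-\sum_i|f_{\theta-\theta',i}(x)|)$. So the two configurations are related by the noise
\[
t_x=1-\exp\Bigl(-\sum_{i=1}^m|f_{\theta-\theta',i}(x)|\Bigr).
\]
Put $\lambda:=1/\rho(\theta-\theta')\ge1$. Let $g(x)=\sum_\beta c_\beta x^\beta$ be a component of $f_{\theta-\theta'}$ containing a coefficient at which the maximum defining $\rho$ is attained, and set
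\[
G(n):=\sum_{\beta\ne0}|c_\beta|\,n^{|\beta|}.
\]
Then
\begin{equation}\label{e.G}
|c_0|+G(\lambda)\ge\lambda^{-3/4},\qquad G(2n)\ge2G(n).
\end{equation}
Let $K\ge2$ be a large constant, and put
\[
u:=\lambda^{-3/4}/K,\qquad\tau:=u/2,\qquad r_*:=\lceil K'\lambda^{1+\eps}\rceil.
\]
Here $K'\ge j$ is a second large constant, chosen after $K$. By \eqref{e.ell} we may arrange that $r_*\ge\ell(\tau)$. We have $t_x\ge\tau$ whenever $|g(x)|\ge u$. It remains to cover the sets
\[
S_n:=\{x\in\T:n\le\|x\|<2n,\ |g(x)|<u\},\qquad n=r_*,\,2r_*,\,4r_*,\dots
\]

Suppose that $S_n\ne\emptyset$. Since $S_n\subset[-2n,2n]^2$, we have $|c_0|\le u+G(2n)$. Then \eqref{e.G} gives $Ku\le u+2G(2n)$, and so
\begin{equation}\label{e.big}
G(2n)\ge Ku/4.
\end{equation}
In particular $g$ is not constant, and $D:=\max\mathcal D\ge1$. By equivalence of norms on polynomials of degree at most $D$, the maximum of $|g|$ on $[-2n,2n]^2$ is at least $c\,G(2n)$. Set
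\[
\xi_n:=C_3\bigl(u/G(2n)\bigr)^{1/D}+1/n ,
\]
where $C_3$ is a sufficiently large constant depending only on $D$. By \eqref{e.big}, $\xi_n\le1$ if $K$ and $K'$ are large. Lemma~\ref{l.poly} in the appendix now covers $S_n$ by at most $C/\xi_n$ Euclidean discs of radius $2n\xi_n$. Replace each disc that meets $S_n$ by a lattice ball of radius $\lceil8n\xi_n\rceil$ centred at a site of $S_n$ in that disc. These balls cover $S_n$, and they contribute at most $C\xi_n^{1/8}$ to the sum in \eqref{e.thin}.

Since $G(2n)$ at least doubles from one scale to the next, \eqref{e.big} yields
\[
\sum_{n:\,S_n\ne\emptyset}\xi_n^{1/8}\le C\bigl(K^{-1/(8D)}+r_*^{-1/8}\bigr).
\]
Thus \eqref{e.thin} holds for suitable $K,K'$ that do not depend on $\theta,\theta'$.

If $R\ge2r_*$, use only $\omega^\theta$ on $\Ann(j,r_*)$, and apply Lemma~\ref{l.thin} on $\Ann(2r_*,R)$. With \eqref{e.qm}, this gives
\[
\Prob\bigl[\omega^\theta,\omega^{\theta'}\in A_j(j,R)\bigr]\le C\,\pi_j(j,r_*)\,\pi_j(2r_*,R)^2\le C\,\frac{\pi_j(j,R)^2}{\pi_j(j,r_*)}.
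\]
If $R<2r_*$, the probability is at most $\pi_j(j,R)\le\pi_j(j,R)^2/\pi_j(j,2r_*)$. In both cases \eqref{e.exp} bounds it by $C\lambda^{(1+\eps)(\alpha_j+\eps)}\pi_j(j,R)^2$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\section{The upper bounds}

Take a critical configuration, and independently declare each site \emph{unstable} with probability $\kappa$. Let $\hat A_j(z;r,R)$ be the event that the unstable sites can be recoloured so that $A_j(z;r,R)$ holds, and let $\hat\pi_j(r,R)$ be its probability.

The next lemma is a variant, with a loss in the exponent, of the stability estimate in \cite[Section 8]{GPS2}. We prove it by multiplying bounds over annuli of a fixed large ratio, as in \cite[Section 3]{LSW}.

\begin{lemma}\label{l.stab}
Fix $r\ge\max\{j,5\}$ and $0<\eps<\zeta$. There is a constant $C$ such that
\[
\hat\pi_j(r,R)\le C\,R^{-\alpha_j+\eps}\qquad\text{whenever }R\ge r\text{ and }\kappa\le R^{-3/4-\zeta}.
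\]
\end{lemma}

\begin{proof}
We first claim that for $i\in\{4,j\}$, even $K\ge4$ and $n\ge r$,
\begin{equation}\label{e.step}
\hat\pi_i(n,Kn)\le\pi_i(2n,Kn/2)+C\kappa\,K^2n^2\,\hat\pi_4(4,n-1).
\end{equation}
Start from a recolouring that lies in $A_i(n,Kn)$, and restore the original colours of the unstable sites of $\Ann(2n,Kn/2)$, one at a time. If the event survives, then the original configuration is in $A_i(2n,Kn/2)$. Otherwise it is destroyed at some unstable site $x$, and Lemma~\ref{l.piv} shows that $\hat A_4(x;4,n-1)$ holds. This event is independent of whether $x$ is unstable. Summing over $x$ proves \eqref{e.step}.

By \eqref{e.exp}, we can fix $K$ so large that the first term on the right of \eqref{e.step} is at most $\frac12(2K)^{-\alpha_i+\eps}$, for both values of $i$ and all $n\ge r$. Put $n_q:=r(2K)^q$. We show by induction on $q\ge0$ that, for large $R$,
\begin{equation}\label{e.ind}
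\hat\pi_i(n_q,Kn_q)\le(2K)^{-\alpha_i+\eps}\qquad\text{if }Kn_q\le R,\ i\in\{4,j\}.
\end{equation}
The annuli $\Ann(n_q,Kn_q)$ are disjoint. So the cases before $q$ give, by independence,
\[
\hat\pi_4(4,n_q-1)\le(n_q/r)^{-5/4+\eps}.
\]
The last term in \eqref{e.step}, with $n=n_q$, is therefore at most $C(K,r)\,R^{\eps-\zeta}$. This tends to zero as $R\to\infty$, uniformly in $q$, and \eqref{e.ind} follows. Multiplying the bounds \eqref{e.ind} for $i=j$ proves the lemma.
\end{proof}

Let $Z(r)$ be the set of $\theta$ such that $\omega^\theta\in A_j(r,R)$ for all $R\ge r$. Distinct infinite clusters give distinct crossing clusters in all sufficiently large annuli, so
\begin{equation}\label{e.union}
E_j\subset\bigcup_{r\ge\max\{j,5\}}Z(r).
\end{equation}

\begin{lemma}\label{l.box}
Fix $r\ge\max\{j,5\}$ and $\eps>0$. For every $\delta\in(0,1]$ and every $\delta$-box, the box is disjoint from $Z(r)$ outside an event of probability at most $C\delta^{\alpha_j-\eps}$.
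\end{lemma}

\begin{proof}
We may assume that $\delta$ and $\eps$ are small. Let $\theta^0$ be the centre of the box, and set $R:=\lfloor\delta^{-(1-\eps)}\rfloor$. For $\theta$ in the box and $\|x\|\le R$,
\[
|f_{\theta,i}(x)-f_{\theta^0,i}(x)|\le\sum_{d\in\mathcal D}(d+1)\,\delta^{d+3/4}R^d\le C_4\,\delta^{3/4}.
\]
Call $x$ unstable if some $\eta_{x,i}$ jumps within distance $C_4\delta^{3/4}$ of $f_{\theta^0,i}(x)$. These events are independent, and have a common probability $\kappa\le C\delta^{3/4}\le R^{-3/4-\eps/2}$. They are also independent of $\omega^{\theta^0}$, because given all the jump times the colours $\omega^{\theta^0}_x$ are independent and fair.

On $B(0,R)$, every $\omega^\theta$ with $\theta$ in the box is a recolouring of the unstable sites of $\omega^{\theta^0}$. So the box can meet $Z(r)$ only if $\hat A_j(r,R)$ holds. By Lemma~\ref{l.stab}, this has probability at most $CR^{-\alpha_j+\eps/4}$. As $\eps$ is arbitrary, we are done.
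\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{t.dim} and~\ref{t.hit}]
If $\dim_\rho X<\alpha_j$, summing Lemma~\ref{l.box} over a cover of $X$ shows that $X\cap Z(r)$ is a.s.\ empty. By \eqref{e.union}, so is $X\cap E_j$. A unit cube is covered by at most $C\delta^{-\Gamma}$ $\delta$-boxes, so it has $\dim_\rho\le\Gamma$. Hence $E_j$ is a.s.\ empty when $\alpha_j>\Gamma$.

Now let $\alpha_j<\Gamma$, and let $s\le N$ satisfy $\varphi(s)>\Gamma-\alpha_j$. Put $p:=\lceil s\rceil$. A $\delta$-box has sides $2\delta^{\gamma_1}\ge\dots\ge2\delta^{\gamma_N}$, so it is covered by $C\prod_{q<p}\delta^{\gamma_q-\gamma_p}$ cubes of side $\delta^{\gamma_p}$. The $s$th powers of their diameters sum to at most $C\delta^{\varphi(s)}$. Cover a unit cube by $\delta$-boxes, and keep those for which the exceptional event of Lemma~\ref{l.box} occurs. This yields a cover of the part of $Z(r)$ in the cube, for which the expected sum of the $s$th powers of the diameters is at most
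\[
C\,\delta^{-\Gamma+\alpha_j-\eps+\varphi(s)}.
\]
For small $\eps$ this tends to zero with $\delta$. Fatou's lemma and \eqref{e.union} give $\dim E_j\le s$ a.s.
\end{proof}

\section{The lower bounds}

The $s$-energy of a measure $\mu$ on $\R^N$ is $I_s(\mu):=\iint|\theta-\theta'|^{-s}\,d\mu(\theta)\,d\mu(\theta')$. A Borel set that carries a nonzero measure of finite $s$-energy has dimension at least $s$; see \cite[Chapter 8]{M}.

\begin{lemma}\label{l.second}
Let $s\ge0$ and $\eps>0$. Let $\nu$ be a probability measure on $[0,1]^N$ such that
\begin{equation}\label{e.energy}
\iint|\theta-\theta'|^{-s}\,\rho(\theta-\theta')^{-\alpha_j-\eps}\,d\nu(\theta)\,d\nu(\theta')<\infty.
\end{equation}
There is an event $\mathcal G$ of positive probability, depending only on the chains $\eta_{x,i}$ with $x\ne0$, on which a Borel subset of $E_j\cap\operatorname{supp}\nu$ carries a nonzero measure of finite $s$-energy.
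\end{lemma}

\begin{proof}
Let $F_R$ be the event that $A_j(j,R)$ holds and all sites with $0<\|x\|<j$ are white. Then $\Prob[F_R]=c\,\pi_j(j,R)$. The sets $Y_R:=\{\theta:\omega^\theta\in F_R\}$ decrease with $R$, and
\begin{equation}\label{e.inE}
\bigcap_RY_R\subset E_j.
\end{equation}
This is clear for $j=1,2$. Let $j=2k\ge4$, and let $\theta$ be in the intersection. The ring $\|x\|=j$ is finite, so some $k$ of its sites lie in distinct black crossing clusters of $\Ann(j,R)$ for infinitely many $R$. They therefore lie in distinct infinite black clusters of $\{\|x\|\ge j\}$. The white ring $\|x\|=j-1$ keeps these clusters distinct in the whole lattice.

Define random measures $\mu_R:=1_{Y_R}\,\nu/\Prob[F_R]$. Their expected total mass is $1$. By Lemma~\ref{l.two} and \eqref{e.energy}, $\E[I_s(\mu_R)]$ is bounded in $R$, and hence so is the second moment of the total mass.

The sets $Y_R$ need not be closed, so we must keep the limit measure away from the jumps of the chains. Let $O_n$ be the open set of those $\theta$ for which some $\eta_{x,i}$, with $0<\|x\|\le n$, jumps at distance less than $n^{-4}$ from $f_{\theta,i}(x)$. The function $V:=\sum_{n\ge1}1_{O_n}$ is lower semicontinuous, and $\E[V(\theta)]\le C\sum_nn^{-2}$ for each $\theta$. As $V$ depends only on the jump times, $V(\theta)$ is independent of $\omega^\theta$. Hence $\E[\int V\,d\mu_R]\le C$.

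By the Paley--Zygmund and Markov inequalities, there is a constant $L$ such that the event
\[
\mu_R(\R^N)\ge\tfrac12,\qquad I_s(\mu_R)\le L,\qquad\int V\,d\mu_R\le L
\]
has probability bounded below uniformly in $R$. Let $\mathcal G$ be the event that it occurs for infinitely many $R$. Then $\Prob[\mathcal G]>0$.

On $\mathcal G$, take a weak limit $\mu$ along a subsequence of these $R$. This is possible since the energy bound controls the total mass. The measure $\mu$ has mass at least $1/2$, and is supported in $\operatorname{supp}\nu$ and in the closure of every $Y_R$. By lower semicontinuity, $I_s(\mu)\le L$ and $V<\infty$ $\mu$-almost everywhere.

If $V(\theta)<\infty$, then no $\eta_{x,i}$ with $x\ne0$ jumps at $f_{\theta,i}(x)$. So for each $x\ne0$ the colour $\omega^{\theta'}_x$ is constant for $\theta'$ near $\theta$. If such a $\theta$ is in the closure of $Y_R$, it is therefore in $Y_R$. Thus $\mu$ is carried by $\bigcap_RY_R$, and \eqref{e.inE} completes the proof.
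\end{proof}

For $\theta^0\in\R^N$, consider the transformation that shifts each chain $\eta_{x,i}$ in time by $f_{\theta^0,i}(x)$. It preserves the law of the chains and replaces $E_j$ by $E_j-\theta^0$. In particular, the law of $E_j$ is invariant under translations.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.hit}]
By countable stability of $\dim_\rho$ and translation invariance, we may assume that $X\subset[0,1]^N$. The function $\rho(\theta-\theta')^{3/4}$ is a metric, because every $\gamma_p\ge3/4$. Choose $b$ with $\alpha_j<b<\dim_\rho X$. Frostman's lemma for compact metric spaces \cite[Theorem 8.17]{M} gives a probability measure $\nu$ on $X$ that assigns mass at most $C\delta^b$ to every $\delta$-box. Then \eqref{e.energy} holds with $s=0$ and $\eps<b-\alpha_j$, and Lemma~\ref{l.second} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.dim}]
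Let $s>0$ be a non-integer with $\varphi(s)<\Gamma-\alpha_j$, and put $p:=\lceil s\rceil$. For $\delta\le1$ we have
\begin{equation}\label{e.int}
\int_{\rho(h)\le\delta}|h|^{-s}\,dh\le C\,\delta^{\Gamma-\varphi(s)}.
\end{equation}
To see this, bound $|h|$ below by $|(h_1,\dots,h_p)|$, and integrate over $(h_1,\dots,h_{p-1})\in\R^{p-1}$. Since $s>p-1$, the result is $C|h_p|^{p-1-s}$. Since $s<p$, integrating this over $|h_p|\le\delta^{\gamma_p}$ gives $C\delta^{(p-s)\gamma_p}$. Each remaining coordinate $h_q$ contributes a factor $2\delta^{\gamma_q}$, and the exponents add up to $\Gamma-\varphi(s)$.

Summing \eqref{e.int} over dyadic $\delta$ shows that Lebesgue measure on $[0,1]^N$ satisfies \eqref{e.energy} for small $\eps$. So $\dim E_j\ge s$ on the event $\mathcal G$ of Lemma~\ref{l.second}.

It remains to pass from positive probability to probability one. For $x\ne0$, the linear form $\theta\mapsto f_{\theta,i}(x)$ is not identically zero. We can thus choose $\theta^0$ with $f_{\theta^0,i}(x)\ne0$ for all $x\in\T\setminus\{0\}$ and all $i$. On the chains with $x\ne0$, the corresponding transformation is a product of independent mixing shifts, so it is ergodic. Almost surely, one of its iterates maps the family of chains into $\mathcal G$. Since the iterates only translate $E_j$, we get $\dim E_j\ge s$ a.s. Finally, let $s$ increase to $\varphi^{-1}(\Gamma-\alpha_j)$.
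\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.planes}]
Take $m=1$ and $\mathcal D=\{1\}$, so that $\Gamma=7/2$. We have $\alpha_1=5/48$, $\alpha_4=5/4$ and $\alpha_6=35/12$. By \eqref{e.lin}, the sets $E_1$, $E_4$ and $E_6$ have dimensions $163/84$, $9/7$ and $1/3$. Since $\alpha_8=21/4>\Gamma$, the set $E_8$ is empty. The planes with exactly one, two and three infinite black clusters form the sets $E_1\setminus E_4$, $E_4\setminus E_6$ and $E_6$. Removing a set of smaller dimension does not change the dimension.
\end{proof}

\appendix
\section{Appendix: sublevel sets of polynomials}

The following covering estimate was used in Lemma~\ref{l.two}. It is of a standard kind, and for $D=1$ it only says that a strip can be covered by a row of discs.

\begin{lemma}\label{l.poly}
For each $D\ge1$ there are $c,C>0$ such that, for every real polynomial $g$ on $\R^2$ of degree at most $D$, every $n>0$ and every $\xi\in(0,1]$, the set
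\[
S:=\Bigl\{x\in[-n,n]^2:\ |g(x)|<c\,\xi^D\max_{[-n,n]^2}|g|\Bigr\}
\]
can be covered by at most $C/\xi$ discs of radius $\xi n$.
\end{lemma}

\begin{proof}
We may assume that $S\ne\emptyset$, that $n=1$, and that $\max_{[-1,1]^2}|g|=1$. Let $x\in[-1,1]^2$, and let $H$ be the maximum of $|g|$ on the disc of radius $\xi$ about $x$. By equivalence of norms, the coefficients of $v\mapsto g(x+\xi v)$ are at most $C'H$ in absolute value. Evaluating at $|v|\le3/\xi$ gives $1\le C''H\xi^{-D}$. Choose $c:=1/(2C'')$, so that $H\ge2c\,\xi^D$.

By continuity, every point of $S$ now lies within distance $\xi$ of the zero set $W$ of $g^2-c^2\xi^{2D}$. This is a nonzero polynomial of degree at most $2D$. By Wongkew's theorem \cite{W}, the points of the disc of radius $3$ about $0$ that lie within distance $2\xi$ of $W$ have area at most $C(D)\,\xi$.

Take a maximal $\xi$-separated subset of $S$. The discs of radius $\xi/2$ about its points have disjoint interiors and lie in the set just described, so there are at most $C/\xi$ of them. The discs of radius $\xi$ about the same points cover $S$.
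\end{proof}

\end{document}
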